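\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mi}{\underline}
\newcommand{\ma}{\overline}
\newcommand{\expr}{\leftrightharpoons}
\newcommand{\inv}{^{-1}}
\newcommand{\mt}{\emptyset}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\RR}{RR}
\DeclareMathOperator{\Term}{Term}

\title[Subexpressions without the finitary hypothesis]{Subexpressions and the Bruhat order for double cosets of arbitrary parabolic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elias, Ko, Libedinsky and Patimo described the Bruhat order on double cosets of finite parabolic subgroups by paths subordinate to a reduced expression. We prove this description for all parabolic subgroups of all Coxeter groups. In finite rank we prove it on the whole ideal completion of the Bruhat order, whose elements turn out to be exactly what the expressions express. We equip this completion with a strictly monotone length function, show that its order is strictly compatible with reduced concatenation, and prove a Matsumoto theorem. As an application we find all identities between products of standard parabolic subgroups.
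\end{abstract}

\maketitle

\section{Introduction}

Fix a Coxeter system $(W,S)$. The elements below $y\in W$ in the Bruhat order are those which can be read off as subexpressions of a reduced expression for $y$. Elias, Ko, Libedinsky and Patimo \cite[Theorem 2.16]{EKLP} found the version of this fact for double cosets $p,q\in W_I\backslash W/W_J$. An expression is now a sequence of subsets of $S$, and $p\le q$ exactly when $p$ is the terminus of a path subordinate to a reduced expression for $q$.

Their theorem requires $I$, $J$ and every subset in the expression to be \emph{finitary}, that is, to generate a finite group. The hypothesis comes from the underlying theory of Williamson \cite{Wil} and Elias--Ko \cite{EKo}; see the discussion in \cite[\S1.2]{Ko}. There the coset attached to an expression, its length, and the $*$-product are all defined through maximal elements, and an infinite double coset has no maximal element. The same divide between minima and maxima appears in the recent work \cite{BG}. In this paper we remove the finitary hypothesis.

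The first difficulty is that an expression need no longer express a double coset.

\begin{ex}\label{ex:intro}
Let $S=\{s,t,u\}$ with $m_{st}=m_{tu}=m_{su}=\infty$. The termini of the paths subordinate to $[\{s,t\},\{t\},\{t,u\},\{u\}]$ are the cosets $W_{\{s,t\}}(ut)^nW_{\{u\}}$ for $n\ge0$. They form a chain with no upper bound.
\end{ex}

We therefore allow \emph{limit cosets}, which are the nonempty, directed, downward-closed subsets of $W_I\backslash W/W_J$. An ordinary coset is identified with the set of cosets below it. Every limit coset $p$ has a ``minimum'' $\mi p$ and a ``maximum'' $\ma p$ in the corresponding completion of $W$, and every expression expresses a limit coset.

Our main result is Theorem~\ref{thm:main}. It says that the four conditions of \cite[Theorem 2.16]{EKLP} are equivalent for all double cosets, with no hypothesis on $(W,S)$, $I$ or $J$. When $S$ is finite they are equivalent for all limit cosets as well. In that case the sets of termini of expressions are precisely the limit cosets (Corollary~\ref{cor:term}); this can fail in infinite rank (Example~\ref{ex:infrank}). We also show that each terminus is reached by a unique least path. For ordinary expressions this path is the positive subexpression of Marsh and Rietsch \cite[Lemma 3.5]{MR}.

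Once the definitions are in place, the argument about paths is a short adaptation of the one in \cite{EKLP}. More work is needed to show that reduced expressions behave as they should, and for this we assume that $S$ is finite. We construct a length function with values in a polynomial ring $\Z[\omega]$, where $\omega$ is infinitely large. It is strictly monotone, and the reduced expressions are those of minimal length (Theorem~\ref{thm:length}). We deduce that if $p*q*r$ is a reduced product, then
\[ q\le q' \iff p*q*r\le p*q'*r \]
(Theorem~\ref{thm:concat}). This contains the strict compatibility with concatenation of \cite[Theorem 2.20]{EKLP}. We then extend the Matsumoto theorem and the presentation of \cite{EKo} to all subsets of $S$ (Theorem~\ref{thm:mats}). As a consequence, every identity $W_{K_1}\cdots W_{K_m}=W_{L_1}\cdots W_{L_n}$ follows from three evident families (Corollary~\ref{cor:monoid}). We do not treat singular Soergel bimodules.

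Two ideas come from elsewhere. The finiteness that we use is Higman's lemma \cite{Hig}, which Bj\"orner \cite{Bj} applied to the Bruhat order; Corollary~\ref{cor:term} is an analogue of Jullien's description of the ideals of the subword order (see \cite{KP}). Words whose letters are connected subsets of the Coxeter graph, measured by powers of $\omega$, were used for right-angled groups by Baudisch, Martin-Pizarro and Ziegler \cite{BMZ} in the model theory of buildings. Their words are the model for those of \S\ref{ss:words}.

\section{Bruhat order on limit cosets}

\subsection{Recollections}

In this section $S$ may be infinite. Our general references are \cite{AB,BB,Hum}. We write $[e,x]=\{y\in W\mid y\le x\}$. The $*$-product (Demazure product) satisfies
\begin{equation}\label{eq:star}
[e,x]\,[e,y]=[e,x*y].
\end{equation}
Here $x*y=xy$ if the lengths add, and $x*s=\max(x,xs)$ for $s\in S$.

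Let $K\subset S$. We denote by $x^K$ the least element of $xW_K$, and by $W^K$ the set of such elements. If $y\in W^K$, $u\in W_K$ and $L\subset K$, then $\ell(yu)=\ell(y)+\ell(u)$ and $(yu)^L=yu^L$. \emph{Deodhar's lemma} says that if $y\in W^K$ and $s\in S$, then either $sy\in W^K$ or $sy=yt$ for some $t\in K$. We also use its mirror image.

An \emph{$(I,J)$-coset} is an element of $W_I\backslash W/W_J$. It has a least element, and the map $x\mapsto\min W_IxW_J$ preserves the Bruhat order (alternate the left and right versions of \cite[Proposition 2.5.1]{BB}). Cosets are ordered by comparing their least elements.

The \emph{components} of $K$ are those of its Coxeter graph, and $K$ is \emph{irreducible} if it has exactly one. We write $A\perp B$ if $A,B\subset S$ are disjoint and commute elementwise. For finitary $K$, the longest element of $W_K$ is $w_K$. We abbreviate $K\sqcup\{s\}$ to $Ks$, and often $\{s\}$ to $s$.

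\subsection{Ideals}

An \emph{ideal} of a poset is a nonempty downward-closed subset in which any two elements have an upper bound. A nonempty directed subset \emph{generates} an ideal, its downward closure. Unless we say otherwise, ideals are ideals of $W$. The finite ideals are the sets $[e,x]$. By \eqref{eq:star}, each $W_K$ is an ideal, and so is the product $XY$ of two ideals.

If $S$ is finite, there is no infinite chain of ideals $X_1\supsetneq X_2\supsetneq\cdots$. Indeed, choose $x_i\in X_i\setminus X_{i+1}$ and a reduced word for each $x_i$. By Higman's lemma \cite{Hig}, one of these words is a subword of a later one. Then $x_i\le x_j\in X_{i+1}$ for some $i<j$, which is absurd. So in finite rank we may argue by induction on ideals.

\begin{defn}
For an ideal $X$, put $D(X)=\{s\in S\mid XW_s=X\}$. For $K\subset S$, let $X/K$ be the ideal generated by $\{x^K\mid x\in X\}=X\cap W^K$.
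\end{defn}

If $Y$ is an ideal, then $x\in YW_K$ if and only if $x^K\in Y$. Hence
\begin{equation}\label{eq:adj}
X/K\subset Y\iff X\subset YW_K .
\end{equation}
We freely use the resulting identities, in which $J\subset K$:
\[ (X/K)W_K=XW_K,\qquad (XW_K)/K=(X/J)/K=(X/K)/J=X/K. \]
Iterating \eqref{eq:adj} and reading quotients from left to right gives
\begin{equation}\label{eq:adj2}
X/L_n/\cdots/L_1\subset Y\iff X\subset YW_{L_1}\cdots W_{L_n}.
\end{equation}

\begin{lem}\label{lem:descent}
Let $X$ be an ideal.
\begin{enumerate}
\item Suppose that $S$ is finite and $K\cap D(X)\subset J\subset K$. If $X/J=X$, then $X/K=X$.
\item Suppose that $X$ or $S$ is finite. If $X\neq\{e\}$, then $X/D(X)\neq X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For each $s\in K\setminus J$ choose $x_s\in X$ with $x_ss\notin X$. Given $y\in X$, choose $x\in X\cap W^J$ above $y$ and above all the $x_s$. If $xs<x$ for some $s\in K\setminus J$, then $x_ss\in[e,x]W_s=[e,x]\subset X$, a contradiction. So $x\in W^K$, and $y\in X/K$.

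(2) If $X=[e,x]$, then $D(X)$ contains a right descent of $x$, so $x\notin X/D(X)$. If $S$ is finite and $X/D(X)=X$, then (1) gives $X=X/S=\{e\}$.
\end{proof}

\subsection{Limit cosets}

\begin{defn}
Let $I,J\subset S$. A \emph{limit $(I,J)$-coset} is an ideal $p$ of the poset $W_I\backslash W/W_J$. The \emph{Bruhat order} on limit $(I,J)$-cosets is inclusion. We denote by $\ma p\subset W$ the union of the members of $p$, and by $\mi p\subset W$ the ideal generated by their least elements.
\end{defn}

We have $\ma p=W_I\,\mi p\,W_J$, so $\ma p$ is an ideal. Conversely, an ideal $X$ with $W_IXW_J=X$ equals $\ma p$ for a unique $p$, which we denote by $(I,X,J)$. A double coset meets an ideal $Y$ if and only if its least element is in $Y$. Therefore
\begin{equation}\label{eq:min}
\mi p\subset Y\iff \ma p\subset W_IYW_J .
\end{equation}

We identify an $(I,J)$-coset with the ideal that it generates, and call such limit cosets \emph{ordinary}. If the coset has least element $x$, then $\mi p=[e,x]$. If moreover $I$ and $J$ are finitary and the coset has greatest element $y$, then $\ma p=[e,y]$. So the notation extends that of \cite{EKLP}. The same is true of the associative product
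\[ (I,X,J)*(J,Y,K)=(I,XY,K), \]
for which the cosets $(I,W_I,I)$ are identities.

\begin{defn}
The \emph{right redundancy} of a limit $(I,J)$-coset $p$ is
\[ \RR(p)=J\cap D(W_I\mi p). \]
\end{defn}

If $p$ is ordinary with least element $x$, this is the usual set $J\cap x\inv Ix$. To see this, let $s\in J$, so that $xs>x$. If $xs=tx$ with $t\in I$, then $W_I[e,x]W_s=W_I[e,tx]=W_I[e,x]$. Otherwise $xs$ is least in $W_Ixs$ by Deodhar's lemma, and so $xs\notin W_I[e,x]$.

\subsection{Lifting properties}

Let $J\subset K$. For a limit $(I,J)$-coset $p$ and a limit $(I,K)$-coset $r$, put
\[ \pi_K(p)=(I,\ \ma pW_K,\ K),\qquad \sigma_J(r)=(I,\ W_I\mi rW_J,\ J). \]
Both maps preserve the order and send ordinary cosets to ordinary cosets. For ordinary cosets, $\pi_K(p)$ is the coset containing $p$, and $\sigma_J(r)$ is the least coset contained in $r$.

\begin{lem}\label{lem:lift}
We have $\pi_K\sigma_J(r)=r$ and $\mi{\sigma_J(r)}=\mi r$. Moreover, $\sigma_J(r)\le p$ if and only if $r\le\pi_K(p)$.
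\end{lem}

\begin{proof}
The first equality is clear. It gives $\ma r=W_I\,\mi{\sigma_J(r)}\,W_K$, and then \eqref{eq:min} yields both inclusions in the second. If $\sigma_J(r)\le p$, apply $\pi_K$. If $\ma r\subset\ma pW_K$, then $\mi r\subset\ma p$ by \eqref{eq:min}, so $W_I\mi rW_J\subset\ma p$.
\end{proof}

\subsection{Subordinate paths and reduced expressions}

An \emph{expression} is a sequence $I_\bullet=[I_0,\dots,I_d]$ of arbitrary subsets of $S$ in which every step is an \emph{up step}, $I_k\subset I_{k+1}$, or a \emph{down step}, $I_k\supset I_{k+1}$. It is \emph{singlestep} if each step adds or removes exactly one element. Concatenation is denoted by $\circ$. We say that $I_\bullet$ \emph{expresses} $q$, and write $I_\bullet\expr q$, if
\[ q=(I_0,\ W_{I_0}W_{I_1}\cdots W_{I_d},\ I_d). \]

\begin{defn}\label{def:path}
A \emph{path subordinate to $I_\bullet$} is a sequence $p_\bullet=[p_0,\dots,p_d]$, where $p_k$ is a limit $(I_0,I_k)$-coset, such that
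\begin{itemize}
\item $p_0=(I_0,W_{I_0},I_0)$;
\item $p_{k+1}=\pi_{I_{k+1}}(p_k)$ at each up step;
\item $p_k=\pi_{I_k}(p_{k+1})$ at each down step.
\end{itemize}
Its \emph{terminus} is $p_d$. It is \emph{ordinary} if all its terms are. The \emph{forward path} $q_\bullet$ is given by $[I_0,\dots,I_k]\expr q_k$.
\end{defn}

For ordinary paths these are the conditions of \cite[Definition 2.8]{EKLP}. Likewise, the next definition repeats Williamson's definition from the finitary case \cite[Definition 1.3.2]{Wil}; see also \cite[\S2.2]{Ko}.

\begin{defn}
Let $J\subset K$. The up step from a limit $(I,J)$-coset $p$ to $r=\pi_K(p)$ is \emph{reduced} if $\mi p=\mi r$ and $\RR(p)=\RR(r)$. An expression is \emph{reduced} if every up step of its forward path is reduced.
\end{defn}

By Lemma~\ref{lem:lift}, the step from $p$ to $r$ is reduced if and only if
\begin{equation}\label{eq:red}
p=\sigma_J(r)\quad\text{and}\quad \RR(r)\subset J .
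\end{equation}
Since $\pi_L\sigma_J(r)=\sigma_L(r)$ for $J\subset L\subset K$, subdividing a step preserves reducedness. So in finite rank every reduced expression refines to a reduced singlestep expression.

\begin{prop}\label{prop:exist}
A limit $(I,J)$-coset $p$ has a reduced expression if $p$ is ordinary or $S$ is finite.
\end{prop}

\begin{proof}
We use induction on $\mi p$, which is legitimate under either hypothesis. Put $X=W_I\mi p$, $K=D(X)$, $R=\RR(p)$ and $r=(I,X,K)$. Then $R\subset K$ and $\sigma_R(p)=(I,X,R)$. By \eqref{eq:red}, a reduced expression for $r$ followed by $[K,R,J]$ is a reduced expression for $p$.

If $\mi p=\{e\}$, then $K=I$ and $[I]\expr r$. Otherwise put $Y=\mi p/D(\mi p)$. As $D(\mi p)\subset K$, we have $X=W_IYW_K$. Hence $\mi r\subset Y\subsetneq\mi p$, by \eqref{eq:min} and Lemma~\ref{lem:descent}(2). If $p$ is ordinary then so is $r$, and the induction hypothesis applies to $r$.
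\end{proof}

\subsection{Bruhat order and subordinate paths}

\begin{thm}\label{thm:paths}
Let $I_\bullet=[I_0,\dots,I_d]\expr q$, and let $p$ be a limit $(I_0,I_d)$-coset.
\begin{enumerate}
\item There is a subordinate path with terminus $p$ if and only if $p\le q$.
\item If so, one such path is termwise below all the others. It is ordinary if $p$ is.
\item If $I_\bullet$ is reduced, the forward path is the only path with terminus $q$.
\end{enumerate}
\end{thm}

\begin{proof}
Any path has $\ma{p_{k+1}}\subset\ma{p_k}W_{I_{k+1}}$ for all $k$. So it is termwise below the forward path $q_\bullet$, and its terminus is at most $q$.

Now let $p\le q$. Define $m_\bullet$ backwards from $m_d=p$, by setting $m_k=\sigma_{I_k}(m_{k+1})$ at an up step and $m_k=\pi_{I_k}(m_{k+1})$ at a down step. All $m_k$ are ordinary if $p$ is.

Let $p_\bullet$ be any path with $p\le p_d$. Then $m_k\le p_k$ for all $k$, by descending induction: use Lemma~\ref{lem:lift} at an up step, and the monotonicity of $\pi_{I_k}$ at a down step. Taking $p_\bullet=q_\bullet$ gives $m_0\le q_0$. Since $q_0$ is the least limit $(I_0,I_0)$-coset, $m_0=q_0$. So $m_\bullet$ is a path, and (1) and (2) follow.

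If $I_\bullet$ is reduced and $p=q$, then $m_\bullet=q_\bullet$ by \eqref{eq:red}. The least and the greatest path with terminus $q$ coincide, which proves (3).
\end{proof}

\begin{thm}\label{thm:main}
Let $(W,S)$ be any Coxeter system, let $I,J\subset S$ be any subsets, and let $p,q$ be limit $(I,J)$-cosets. Assume that $q$ is ordinary or that $S$ is finite. Then $p\le q$ is equivalent to each of the following.
\begin{enumerate}
\item $\ma p\subset\ma q$.
\item $\mi p\subset\mi q$.
\item Some reduced expression for $q$ has a subordinate path with terminus $p$.
\item Every expression for $q$ has a subordinate path with terminus $p$.
\end{enumerate}
If $p$ is ordinary, the paths in (3) and (4) can be taken to be ordinary.
\end{thm}

\begin{proof}
Clearly $p\le q$ is equivalent to (1) and implies (2). Also (2) implies (1), since $\ma p=W_I\mi pW_J$. The rest follows from Theorem~\ref{thm:paths}, because $q$ has a reduced expression by Proposition~\ref{prop:exist}.
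\end{proof}

Let $\Term(I_\bullet)$ be the set of termini of the ordinary paths subordinate to $I_\bullet$.

\begin{cor}\label{cor:term}
If $I_\bullet\expr q$, then $\Term(I_\bullet)$ is the set of members of $q$. If $S$ is finite, then the sets $\Term(I_\bullet)$, for expressions from $I$ to $J$, are exactly the ideals of $W_I\backslash W/W_J$. In particular, the ideals of $W$ are then exactly the products $W_{K_1}\cdots W_{K_m}$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:paths} and Proposition~\ref{prop:exist}. For the last claim take $I=J=\mt$.
\end{proof}

The assumption in Theorem~\ref{thm:main} cannot be deleted.

\begin{ex}\label{ex:infrank}
Let $W$ be generated by the transpositions $s_i=(i\ \ i+1)$, $i\ge1$, and let $X=\bigcup_n[e,s_1\cdots s_n]$. As $s_is_{i+1}s_i\notin X$, a subgroup $W_K\subset X$ moves each integer by at most one. But $s_1\cdots s_n$ moves $n+1$ to $1$. Thus $(\mt,X,\mt)$ has no expression.
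\end{ex}

\section{Length and braid relations}

From now on $S$ is finite. In \S\ref{ss:quot} we study the operation $X\mapsto X/K$ more closely. In \S\ref{ss:words} we use it to define reduced words for ideals and prove a subword property. These words give the length function of \S\ref{ss:length}, which we apply to concatenation in \S\ref{ss:concat}. Braid relations are treated in \S\ref{ss:braid}.

\subsection{Quotients by parabolic subgroups}\label{ss:quot}

\begin{lem}\label{lem:fibre}
Let $Y$ be an ideal with $Y/K=Y$, and put $E=K\cap D(Y)$. Let $U,V\subset W_K$ be ideals.
\begin{enumerate}
\item For $L\subset K$ we have $(YU)/L=Y(U/L)$.
\item We have $YU\subset YV$ if and only if $U\subset W_EV$.
\item If $K=A\cup B$ with $A\perp B$, then $(YW_A)/B=YW_A$ and $B\cap D(YW_A)=B\cap E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ideal $YU$ is generated by the elements $yu$ with $y\in Y\cap W^K$ and $u\in U$. So both sides are generated by the elements $(yu)^L=yu^L$.

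(2) The condition is sufficient because $YW_E=Y$. Conversely, write $V=W_{L_1}\cdots W_{L_n}$ by Corollary~\ref{cor:term}; necessarily $L_i\subset K$. Put $U'=U/L_n/\cdots/L_1$. If $YU\subset YV$, then $YU'\subset Y$ by (1) and \eqref{eq:adj2}. So every simple reflection in $U'$ lies in $E$. As $U'$ is downward-closed, $U'\subset W_E$. Now \eqref{eq:adj2} gives $U\subset W_EV$.

(3) The first claim follows from (1). Let $s\in B$. By (2), $s\in D(YW_A)$ if and only if $W_AW_s\subset W_EW_A$. This holds if and only if $s\in E$.
\end{proof}

The next lemma is what distinguishes non-finitary subsets from finitary ones. Its proof is a run of the numbers game \cite[\S4.3]{BB}. We use Deodhar's theorem that a proper standard parabolic subgroup of an infinite irreducible Coxeter group of finite rank has infinite index \cite[Proposition 4.2]{Deo}.

\begin{lem}\label{lem:cofinal}
If $C$ is irreducible and not finitary, and $J\subsetneq C$, then $W_C/J=W_C$.
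\end{lem}

\begin{proof}
We may assume that $C=S$. Consider the geometric representation, with simple roots $\alpha_s$. Let $\lambda$ be the linear form with $\lambda(\alpha_s)=0$ for $s\in J$ and $\lambda(\alpha_s)=1$ otherwise. Its stabilizer is $W_J$ \cite[\S5.13]{Hum}. For $w\in W^J$ put $c_s(w)=\lambda(w\inv\alpha_s)$. By Deodhar's lemma there are three possibilities:
\begin{itemize}
\item $sw<w$, and then $c_s(w)\le0$;
\item $sw=wt$ with $t\in J$, and then $c_s(w)=0$;
\item $w<sw\in W^J$, and then $c_s(w)>0$, because $w\inv sw$ does not fix $\lambda$.
\end{itemize}
In the third case call $s$ \emph{available} at $w$. If no $s$ were available at $w$, then $W_s[e,w]W_J=[e,s*w]W_J=[e,w]W_J$ for all $s$. This would give $W=[e,w]W_J$, although $W_J$ has infinite index.

So we can define $w_0=e$ and $w_n=s_nw_{n-1}\in W^J$ by the following rule: among the generators available at $w_{n-1}$, let $s_n$ be one which has been used least often so far. Let $L\ne\mt$ be the set of generators used infinitely often.

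Suppose that $L\neq S$. Choose $s\notin L$ adjacent to an element of $L$, and $N$ such that $s_n\in L$ for all $n>N$. For $n>N$ we have
\[ c_s(w_n)=c_s(w_{n-1})+2\cos(\pi/m_{ss_n})\,c_{s_n}(w_{n-1}). \]
Thus $(c_s(w_n))_{n\ge N}$ is weakly increasing, and increases strictly infinitely often. It is never positive. Otherwise $s$ would stay available, and the rule would eventually prefer $s$ to every element of $L$. So the sequence is always negative.

The root $\beta_n=s_{N+1}\cdots s_n\alpha_s$ is positive, since $s\notin L$. As $\lambda(w_N\inv\beta_n)=c_s(w_n)<0$, it is made negative by $w_N\inv$. There are only finitely many such roots, yet $c_s(w_n)$ takes infinitely many values. This contradiction shows that $L=S$.

Every word in $S$ is therefore a subword of the reduced word $s_n\cdots s_1$ for large $n$. So every element of $W$ lies below some $w_n\in W^J$.
\end{proof}

\begin{lem}\label{lem:redundancy}
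Let $r$ be a limit $(I,K)$-coset and let $J\subset K$. Put $Z=\ma r/K$ and $R=\RR(r)$.
\begin{enumerate}
\item We have $W_I\mi r=W_IZ=ZW_R$ and $K\cap D(Z)\subset R$.
\item If $p=(I,\ma r,J)$, then $W_I\mi p=W_I\,\mi r\,(W_K/J)$.
\item If $p$ is any limit $(I,J)$-coset with $\pi_K(p)=r$, then the step from $p$ to $r$ is reduced if and only if $K\cap D(\ma p/J)\subset J$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $X=W_I\mi r$. By \eqref{eq:min} and \eqref{eq:adj} we have $\mi r\subset Z\subset X$. So any ideal $Y$ with $Z\subset Y\subset X$ satisfies $W_IY=X$, and hence $K\cap D(Y)\subset R$. This applies to $Y=Z$. It also applies to $Y=X/R$, since $X/K=Z$. Lemma~\ref{lem:descent}(1) then gives $X/R=X/K=Z$, so $X=ZW_R$.

(2) By (1), applied to $p$ and to $r$, and by Lemma~\ref{lem:fibre}(1),
\[ W_I\mi p=W_I\big((ZW_K)/J\big)=W_IZ(W_K/J)=W_I\,\mi r\,(W_K/J). \]

(3) If the step is reduced, then $\ma p=XW_J=ZW_J$ by \eqref{eq:red} and (1). So $\ma p/J=Z$, and $K\cap D(Z)\subset R\subset J$. Conversely, suppose that $K\cap D(\ma p/J)\subset J$. Lemma~\ref{lem:descent}(1) gives $\ma p/J=\ma p/K=Z$. Hence $ZW_J=\ma p\supset W_IZ=ZW_R$, and Lemma~\ref{lem:fibre}(2) gives $R\subset J$. Also $\ma p=W_IZW_J=W_I\mi rW_J$. So \eqref{eq:red} holds.
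\end{proof}

Note that if $C$ is the component of $t$ in $K$, then $W_K/(K\setminus t)=W_C/(C\setminus t)$. We can now say exactly which reduced expressions require limit cosets.

\begin{prop}
Let $I_\bullet$ be a reduced singlestep expression with forward path $q_\bullet$. It expresses an ordinary coset if and only if, at every step $I_{k+1}=I_k\setminus t$, the component of $t$ in $I_k$ is finitary or is contained in $\RR(q_k)$.
\end{prop}

\begin{proof}
If $q_{k+1}$ is ordinary then so is $q_k$, which is its image under $\pi_{I_k}$ or $\sigma_{I_k}$. Suppose that $q_k$ is ordinary, with least element $x$. After an up step, $q_{k+1}$ is ordinary. For a down step, let $C$ be the component of $t$, and write $I=I_0$. Lemma~\ref{lem:redundancy}(2) gives
\[ W_I\,\mi{q_{k+1}}=W_I[e,x]\,\big(W_C/(C\setminus t)\big), \]
and $q_{k+1}$ is ordinary if and only if this set is a finite union of cosets $W_Iy$. That is the case if $C$ is finitary or $C\subset\RR(q_k)$. Otherwise the set contains $W_IxW_C$, by Lemma~\ref{lem:cofinal}. By Kilmoyer's theorem \cite[Lemma 2.25]{AB}, $x\inv W_Ix\cap W_C=W_{C\cap\RR(q_k)}$. This subgroup has infinite index in $W_C$, so the union is infinite.
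\end{proof}

\subsection{Reduced words and the subword property}\label{ss:words}

\begin{defn}
A \emph{letter} is a subset of $S$ which is either a singleton, or irreducible and not finitary. A letter $a$ is \emph{final} for an ideal $X$ if $a\subset D(X)$ and $X/a\neq X$. \emph{Reduced words} are defined recursively. The empty word is a reduced word for $\{e\}$. If $a$ is final for $X$, then a reduced word for $X/a$ followed by $a$ is a reduced word for $X$.
\end{defn}

If $a_1\cdots a_n$ is a reduced word for $X$, then $X=W_{a_1}\cdots W_{a_n}$.

\begin{lem}\label{lem:final}
Let $X$ be an ideal and $K\subset S$.
\begin{enumerate}
\item The ideal $X$ has a reduced word consisting of a reduced word for $X/K$ followed by letters contained in $K$.
\item If $s\notin D(X)$, then $s$ is final for $XW_s$, and $(XW_s)/s=X$.
\item A final letter of $X$ is either a non-finitary component of $D(X)$, or a singleton in a finitary component of $D(X)$.
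\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $X/K\neq X$, and put $J=K\cap D(X)$. Then $X/J\ne X$ by Lemma~\ref{lem:descent}(1). The group $W_J$ is a product of groups $W_a$ for letters $a\subset J$: take the non-finitary components of $J$, and a reduced word for the longest element of the rest. By \eqref{eq:adj2}, one of these letters has $X/a\neq X$. So $K$ contains a final letter of $X$. Since $(X/a)/K=X/K$, removing such letters leads from $X$ to $X/K$ in finitely many steps. The same argument with $K=S$ shows that every ideal, and in particular $X/K$, has a reduced word.

(2) Lemma~\ref{lem:descent}(1) with $J=\mt$ gives $X/s=X$.

(3) A letter $a\subset D(X)$ lies in one component $C$. If $C$ is not finitary and $a\ne C$, then $X/a=(X/C)(W_C/a)=X$, by Lemmas~\ref{lem:fibre}(1) and~\ref{lem:cofinal}.
\end{proof}

This adds a fifth condition to Theorem~\ref{thm:main}, in the classical form of a subword property.

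\begin{prop}
Let $[I_0,\dots,I_d]\expr q$, and let $p$ be a limit $(I_0,I_d)$-coset. Then $p\le q$ if and only if $\mi p$ has a reduced word $u_0u_1\cdots u_d$, where each $u_k$ is a possibly empty word whose letters are contained in $I_k$.
\end{prop}

\begin{proof}
We have $p\le q$ if and only if $\mi p\subset W_{I_0}\cdots W_{I_d}$, so the condition is sufficient. Conversely, an ideal $X\subset W_{I_0}\cdots W_{I_d}$ satisfies $X/I_d\subset W_{I_0}\cdots W_{I_{d-1}}$. Apply Lemma~\ref{lem:final}(1) and induction on $d$.
\end{proof}

\subsection{Bruhat order and length}\label{ss:length}

Order the polynomial ring $\Z[\omega]$ by calling a polynomial positive if its leading coefficient is positive. For irreducible $C\subset S$ put
\[ \ell(C)=\begin{cases}\ell(w_C)&\text{if $C$ is finitary,}\\ \omega^{|C|}&\text{otherwise.}\end{cases} \]
For any $K\subset S$, let $\ell(K)$ be the sum of $\ell(C)$ over the components $C$ of $K$. Then $J\subsetneq K$ implies $\ell(J)<\ell(K)$.

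\begin{prop}\label{prop:welldef}
There is a unique function $\ell$ from ideals to $\Z[\omega]$ such that $\ell(\{e\})=0$ and
\begin{equation}\label{eq:lendef}
\ell(X)=\ell(X/a)+\ell(a)-\ell\big(a\cap D(X/a)\big)
\end{equation}
whenever $a$ is final for $X$.
\end{prop}

\begin{proof}
Every $X\ne\{e\}$ has a final letter. By induction on $X$, it suffices to show that two final letters $a\neq b$ give the same value in \eqref{eq:lendef}. Put $K=a\cup b$, $Y=X/K$ and $E=K\cap D(Y)$, so that $X=YW_K$. By Lemma~\ref{lem:final}(3) there are two cases.

Suppose that $a$ and $b$ lie in different components of $D(X)$. By Lemma~\ref{lem:fibre}(1) we have $X/a=YW_b$, $X/b=YW_a$ and $(YW_a)/a=Y$. Moreover $YW_a\neq Y$, since otherwise $X=YW_b=X/a$. So $a$ is final for $X/b$. By Lemma~\ref{lem:fibre}(3), the value given by $b$ is
\[ \ell(Y)+\ell(a)-\ell(a\cap E)+\ell(b)-\ell(b\cap E). \]
This is symmetric in $a$ and $b$.

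Suppose instead that $a$ and $b$ are singletons and $K$ is finitary. We claim that $E=\mt$. If $t\in E$, put $s=w_Ktw_K\in K$. Then $W_K=W_t[e,w_Ks]$, so $X=Y[e,w_Ks]=X/s$ by Lemma~\ref{lem:fibre}(1). This is impossible, as $s$ is final. By Lemma~\ref{lem:fibre}(2), the ideals $Y[e,u]$ for $u\in W_K$ are therefore distinct. Lemma~\ref{lem:final}(2), applied along the two reduced words of $w_K$, shows that both values are $\ell(Y)+\ell(w_K)$.
\end{proof}

In particular,
\begin{equation}\label{eq:plusone}
\ell(XW_s)=\ell(X)+1\qquad\text{if }s\notin D(X),
\end{equation}
and so $\ell([e,x])=\ell(x)$.

\begin{lem}\label{lem:formula}
If $Y/K=Y$ and $E=K\cap D(Y)$, then $\ell(YW_K)=\ell(Y)+\ell(K)-\ell(E)$. In particular $\ell(W_K)=\ell(K)$.
\end{lem}

\begin{proof}
If $K$ is finitary, let $s_1\cdots s_n$ be a reduced word for $w_Ew_K$. By Lemma~\ref{lem:fibre}(2), the ideals $Y[e,w_Es_1\cdots s_i]$ increase strictly from $Y$ to $YW_K$, and \eqref{eq:plusone} applies. If $K$ is irreducible and not finitary, then either $E=K$ and there is nothing to prove, or $K$ is final for $YW_K$ and \eqref{eq:lendef} applies. The general case follows by adding one component at a time, using Lemma~\ref{lem:fibre}(3).
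\end{proof}

\begin{lem}\label{lem:onestep}
Let $X$ be an ideal and $J\subset K\cap D(X)$. Then
\[ \ell(XW_K)\le\ell(X)+\ell(K)-\ell(J), \]
with equality if and only if $K\cap D(X/J)\subset J$.
\end{lem}

\begin{proof}
Put $f(Y)=\ell(Y)-\ell(K\cap D(Y))$ for any ideal $Y$. Lemma~\ref{lem:formula} gives $\ell(XW_K)-\ell(K)=f(X/K)$. It also gives
\begin{equation}\label{eq:f}
\ell(X)-\ell(J)=\ell(X/J)-\ell\big(J\cap D(X/J)\big)\ge f(X/J),
\end{equation}
with equality if and only if $K\cap D(X/J)\subset J$.

We claim that $f(Y)\ge f(Y/K)$ for every ideal $Y$. Suppose that $Y\ne Y/K$, and put $L=K\cap D(Y)$. Then $Y/L\subsetneq Y$ by Lemma~\ref{lem:descent}(1), and $f(Y)\ge f(Y/L)$ by \eqref{eq:f} for $Y$ and $L$. The claim follows by induction on $Y$.

Hence $\ell(X)-\ell(J)\ge f(X/J)\ge f(X/K)$, which is the stated inequality. Equality forces equality in \eqref{eq:f}. Conversely, if $K\cap D(X/J)\subset J$, then $X/J=X/K$ by Lemma~\ref{lem:descent}(1), and both inequalities are equalities.
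\end{proof}

\begin{defn}
The \emph{length} of a limit $(I,J)$-coset $p$ and of an expression $I_\bullet$ are
\[ \ell(p)=2\ell(\ma p)-\ell(I)-\ell(J),\qquad \ell(I_\bullet)=\sum_{k=0}^{d-1}|\ell(I_{k+1})-\ell(I_k)|. \]
\end{defn}

In the finitary case these are the lengths of \cite[\S3.4]{EKo}. We write $p\inv=(J,\ma p\inv,I)$.

\begin{thm}\label{thm:length}
Let $p$ and $q$ be limit cosets.
\begin{enumerate}
\item If $I_\bullet\expr q$, then $\ell(q)\le\ell(I_\bullet)$, with equality if and only if $I_\bullet$ is reduced.
\item We have $\ell(p\inv)=\ell(p)$, and $\ell(p*q)\le\ell(p)+\ell(q)$ whenever $p*q$ is defined.
\item If $p<q$, then $\ell(p)<\ell(q)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Follow the forward path, starting from $\ell(q_0)=0$. A down step increases the length by exactly $\ell(I_k)-\ell(I_{k+1})$. By Lemma~\ref{lem:onestep}, an up step increases it by at most $\ell(I_{k+1})-\ell(I_k)$. By Lemma~\ref{lem:redundancy}(3), equality holds exactly when the step is reduced.

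(2) By (1) and Proposition~\ref{prop:exist}, $\ell(p)$ is the least length of an expression for $p$. Now reverse or concatenate expressions.

(3) We show by induction on $X$ that $\ell(X')<\ell(X)$ for ideals $X'\subsetneq X$. Choose a final letter $a$ of $X$. Put $Y=X/a$, $E=a\cap D(Y)$ and $Y'=X'/a$. Then $E\subsetneq a$, $Y'\subset Y$, and $\ell(X)=\ell(Y)+\ell(a)-\ell(E)$.

Suppose first that $a\subset D(X')$, so that $X'=Y'W_a$. Then $Y'W_E\subset Y$, and the inclusion is strict because $X'\ne X$. Lemma~\ref{lem:onestep} and the induction hypothesis give
\[ \ell(X')\le\ell(Y'W_E)+\ell(a)-\ell(E)<\ell(X). \]

Suppose now that $a\not\subset D(X')$. By Lemma~\ref{lem:final}(1), $X'$ has a reduced word consisting of one for $Y'$ followed by letters $b_1,\dots,b_n\subset a$. No $b_i$ equals $a$, since otherwise $X'=Y'W_a$. We claim that $\sum\ell(b_i)<\ell(a)-\ell(E)$. If $a$ is a singleton, then $n=0$ and $E=\mt$. If not, then $\ell(E)$ and all the $\ell(b_i)$ have degree less than $|a|$, while $\ell(a)=\omega^{|a|}$. Finally $\ell(Y')\le\ell(Y)$ by induction, so
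\[ \ell(X')\le\ell(Y')+\textstyle\sum\ell(b_i)<\ell(X).\qedhere \]
\end{proof}

\begin{ex}
Let $p$ be an ordinary $(I,J)$-coset with least element $x$. Each prefix $y$ of a reduced word for $x$ is least in $W_Iy$, so \eqref{eq:plusone} gives $\ell(W_I[e,x])=\ell(I)+\ell(x)$. The reduced step from $\sigma_{\RR(p)}(p)$ to $p$ then gives
\[ \ell(p)=2\ell(x)+\ell(I)+\ell(J)-2\ell(J\cap x\inv Ix). \]
By Theorem~\ref{thm:length}, this is a strictly increasing function on $W_I\backslash W/W_J$ for all $I$ and $J$.
\end{ex}

\subsection{Bruhat order and concatenation}\label{ss:concat}

Call a product of limit cosets \emph{reduced} if its length is the sum of the lengths of its factors. By Theorem~\ref{thm:length}, this means that reduced expressions for the factors concatenate to a reduced expression.

\begin{thm}\label{thm:concat}
Let $p*q*r$ be a reduced product, where $q$ is a limit $(I,J)$-coset. For every limit $(I,J)$-coset $q'$ we have
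\[ q\le q'\iff p*q*r\le p*q'*r. \]
In particular, $q'<q$ implies $p*q'*r<p*q*r$.
\end{thm}

\begin{proof}
The $*$-product preserves the order. This gives one implication, and shows that the last claim follows from the other.

Suppose that $u*r$ is reduced and $u*r\le u'*r$. We claim that $u\le u'$. Choose a reduced expression for $r$, and multiply $u$ and $u'$ by its steps one at a time. This gives sequences $u_k$ and $u'_k$, and every up step of the first is reduced. It suffices to show that $u_{k+1}\le u'_{k+1}$ implies $u_k\le u'_k$. A down step changes neither $\ma{u_k}$ nor $\ma{u'_k}$. At an up step $L\subset K$, we have $u_k=\sigma_L(u_{k+1})$ by \eqref{eq:red} and $u'_{k+1}=\pi_K(u'_k)$, so Lemma~\ref{lem:lift} applies.

By Theorem~\ref{thm:length}(2), the products $(p*q)*r$ and $q\inv*p\inv$ are reduced. Apply the claim first to cancel $r$, and then to cancel $p\inv$.
\end{proof}

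\subsection{Braid relations}\label{ss:braid}

In this subsection all expressions are singlestep. The \emph{braid relations} are the following replacements of a contiguous part of an expression, in either direction.
\begin{itemize}
\item[(B1)] $[L,Ls,Lst]\sim[L,Lt,Lst]$ and $[Lst,Ls,L]\sim[Lst,Lt,L]$.
\item[(B2)] $[K\setminus t,K,K\setminus s]\sim[K\setminus t,K\setminus\{s,t\},K\setminus s]$, where $s$ and $t$ lie in different components of $K$.
\item[(B3)] A switchback relation of \cite{EKo} in a finite parabolic subgroup $W_C$, with a fixed set $B\perp C$ added to every term.
\end{itemize}
The \emph{quadratic relation} replaces $[Ls,L,Ls]$ by $[Ls]$. None of $K$, $L$, $B$ need be finitary.

We use two facts about switchback relations. First, the two sides of such a relation are reduced expressions for the same coset. Second, in a finite Coxeter group any two reduced expressions for a double coset are connected by (B1) and switchback relations \cite[Theorem 5.30]{EKo}.

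All these relations preserve the limit coset that is expressed. For (B2) this is the equality $W_{K\setminus t}W_{K\setminus s}=W_K$. In (B3), adding $B$ multiplies both products by $W_B$. The braid relations also preserve length, since $\ell$ is additive over components. Hence they preserve reducedness.

\begin{thm}\label{thm:mats}\leavevmode
\begin{enumerate}
\item Any two reduced expressions for a limit coset are connected by braid relations.
\item Any expression can be made reduced by braid relations and the quadratic relation, the latter applied only in the shortening direction.
\end{enumerate}
Thus these relations present the category whose objects are all subsets of $S$ and whose morphisms are the limit cosets.
\end{thm}

\begin{proof}
Write $(I,X',J')\prec(I,X,J)$ if $X'\subsetneq X$, or if $X'=X$ and $J'\supsetneq J$. This order is well-founded. Both parts use induction on a limit $(I,J)$-coset $p$ with respect to $\prec$.

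(1) If one reduced expression for $p$ has no steps, then $\ell(p)=0$ and it is the only one. Otherwise, by \eqref{eq:red} and Proposition~\ref{prop:exist}, the last steps of reduced expressions for $p$ are exactly the following:
\begin{itemize}
\item $[Js,J]$ with $s\in D(\ma p)\setminus J$, coming from $(I,\ma p,Js)$;
\item $[J\setminus t,J]$ with $t\in J\setminus\RR(p)$, coming from $\sigma_{J\setminus t}(p)$.
\end{itemize}
In both cases the previous limit coset is $\prec p$. In the second case this is because a reduced up step increases the length of the ideal. By induction, two reduced expressions for $p$ with the same last step are connected. So for any two different last steps it suffices to find one connected pair of reduced expressions which end in them.

For two down steps, given by $s$ and $s'$, take a reduced expression for $(I,\ma p,Jss')$ and descend to $J$ in both ways. For two up steps, given by $t$ and $t'$, take a reduced expression for $\sigma_{J\setminus\{t,t'\}}(p)$ and ascend to $J$ in both ways. In each case the results are reduced and differ by (B1).

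It remains to compare $[Js,J]$ with $[J\setminus t,J]$. Put $K=Js$, $r=(I,\ma p,K)$ and $R=\RR(r)$. Let $C$ be the component of $s$ in $K$, and let $B=K\setminus C$. By Lemma~\ref{lem:redundancy}(1) and (2),
\begin{equation}\label{eq:mixed}
W_I\mi p=(\ma r/K)\,W_{R\cap B}\,U,\qquad\text{where } U=W_{R\cap C}\big(W_C/(C\setminus s)\big).
\end{equation}
Since $t\notin\RR(p)$, this ideal is not stable under right multiplication by $t$.

Suppose that $t\in B$. Then $t$ commutes with $U$, so $t\notin R$ by \eqref{eq:mixed}. Hence $r$ has a reduced expression ending in $[K\setminus t,K]$, and $p$ has one ending in $[K\setminus t,K,J]$. Relation (B2) turns it into one ending in $[J\setminus t,J]$.

Suppose that $t\in C$. Then $t\notin D(U)$ by \eqref{eq:mixed}. So $U\neq W_C$, and Lemma~\ref{lem:cofinal} shows that $C$ is finitary. Consider the coset $c=(R\cap C,W_C,C\setminus s)$ of the finite group $W_C$. We have $W_{R\cap C}\,\mi c=U$ by Lemma~\ref{lem:redundancy}(1), so $t\notin\RR(c)$. Thus $c$ has a reduced expression ending in $[C,C\setminus s]$ and one ending in $[C\setminus\{s,t\},C\setminus s]$. They are connected inside $W_C$ by \cite[Theorem 5.30]{EKo}.

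Add $B$ to all their terms, and precede both by the same reduced expression for $\sigma_{R\cup B}(r)$. We obtain two expressions for $p$ which have the required last steps and are connected by (B1) and (B3). They are reduced, since their length is
\[ \big(\ell(r)-\ell(C)+\ell(R\cap C)\big)+\big(2\ell(C)-\ell(R\cap C)-\ell(C\setminus s)\big)=\ell(p). \]

(2) Let $[[J\subset K]]$ denote any increasing expression from $J$ to $K$. All choices are connected by (B1). We treat the given expression from left to right. A down step preserves reducedness. So it suffices to show that if $I_\bullet\expr p$ is reduced and $K\supset J$, then $I_\bullet\circ[[J\subset K]]$ can be made reduced.

Suppose that it is not already reduced. By Lemma~\ref{lem:redundancy}(3) there is an $s\in K\setminus J$ which lies in $D(\ma p/J)$. Put $R=\RR(p)$ and $X=W_I\mi p=W_I(\ma p/J)$. Then $Rs\subset D(X)$, so $p'=(I,X,Rs)$ is a limit coset. We have $p'\prec p$, because $X=\ma p$ forces $R=J$.

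Let $I'_\bullet\expr p'$ be reduced. By \eqref{eq:red}, $I'_\bullet\circ[Rs,R]\circ[[R\subset J]]$ is a reduced expression for $p$. By (1) and (B1), our expression is therefore connected to
\[ I'_\bullet\circ[Rs,R,Rs]\circ[[Rs\subset K]]. \]
The quadratic relation shortens this to $I'_\bullet\circ[[Rs\subset K]]$, to which the induction hypothesis applies.

The last sentence of the theorem follows from (1), (2) and Proposition~\ref{prop:exist}.
\end{proof}

We finish with a consequence whose statement does not mention double cosets.

\begin{cor}\label{cor:monoid}
The monoid of subsets of $W$ generated by the standard parabolic subgroups has a presentation with generators $e_K\mapsto W_K$, for $K\subset S$, and the relations
\begin{enumerate}
\item[(a)] $e_Je_K=e_Ke_J=e_K$ if $J\subset K$;
\item[(b)] $e_Ae_B=e_{A\cup B}$ if $A\perp B$;
\item[(c)] $e_K=e_{s_1}\cdots e_{s_n}$ if $K$ is finitary and $s_1\cdots s_n$ is a reduced word for $w_K$. In particular $e_\mt=1$.
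\end{enumerate}
\end{cor}

\begin{proof}
The subgroups $W_K$ satisfy these relations. Let $M$ be the monoid so presented, and put $e(I_\bullet)=e_{I_0}\cdots e_{I_d}\in M$. By (a), every element of $M$ is $e(I_\bullet)$ for some expression from $\mt$ to $\mt$. If two such elements have the same image, the expressions express the same limit coset. By Theorem~\ref{thm:mats}, it remains to check that the braid and quadratic relations preserve $e(I_\bullet)$.

For (B1) and the quadratic relation this is (a). For (B2), write $K=A\cup B$ with $A\perp B$, $s\in A$ and $t\in B$. Then
\[ e_{K\setminus t}\,e_{K\setminus s}=e_A\,e_{B\setminus t}\,e_B\,e_{A\setminus s}=e_K, \]
so both sides give $e_K$. For (B3), relations (a) and (c) define a homomorphism $(W,*)\to M$ which sends $w_L$ to $e_L$ for each finitary $L$. Both sides of a switchback relation therefore give the image of the greatest element of the coset that they express. By (a) and (b), adding $B$ to every term multiplies both values by $e_B$.
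\end{proof}

\end{document}
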